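\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BO}[1]{\mathcal{O}(#1)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\blank}{\mathord{\sqcup}}
\newcommand{\down}{\mathord{\downarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Optimal Staged Self-Assembly of General Shapes, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chalk, Martinez, Schweller, Vega, Winslow, and Wylie determined, up to an additive $\BO{\frac{\log\log b}{\log t}}$, how many stages a system with $t$ tile types and $b$ bins needs to assemble an $n\times n$ square or a scaled shape.
We give a short, self-contained proof of their bounds, for both standard and flexible glues.
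A description of the target is first assembled with as many tile types as there are bins.
One lemma, applied repeatedly, then trades $T$ tile types for $\BO{\log^2 T}$ at the price of a single stage.
This argument also lowers the additive term to an iterated logarithm, which we show is necessary.
\end{abstract}

\section{Introduction}

In \emph{tile self-assembly}, square particles with sticky edges join one another with no outside guidance.
The subject grew out of Seeman's work on DNA lattices~\cite{See82} and Winfree's \emph{abstract Tile Assembly Model (aTAM)}~\cite{Win98}, in which a seed grows by one tile at a time.

\textbf{Staged tile assembly.}
The \emph{staged model} of Demaine et al.~\cite{DDF08} gives the experimenter several containers, called \emph{bins}.
Inside a bin, any two assemblies may join.
When nothing more can happen, the products are poured into a new row of bins and the next \emph{stage} begins.

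\textbf{Complexity in staged assembly.}
A staged system is measured by its numbers of tile types, bins, and stages.
The usual test cases are $n\times n$ squares~\cite{RW00,ACGH01} and arbitrary shapes up to scale~\cite{SW07}.
Each is specified by about $x$ bits, where $x=\log n$ for a square and $x$ is the Kolmogorov complexity $K(S)$ for a shape $S$.
Chalk et al.~\cite{CMS16} proved that, once the number $t$ of tile types and the number $b$ of bins exceed a constant, the number of stages needed is
\begin{equation}\label{eq:old}
\mathcal{O}\Big(\frac{x-tb-F}{b^2}+\frac{\log\log b}{\log t}\Big)
\quad\text{and, for almost all targets,}\quad
\Omega\Big(\frac{x-tb-F}{b^2}\Big).
\end{equation}
Here $F=t\log t$ for standard glues and $F=t^2$ for flexible glues.

The subtracted terms in~\eqref{eq:old} carry unwritten constant factors.
The construction in~\cite[Lemma~3.3]{CMS16} saves $\Theta(tb)+\Theta(t\log t)$ of the $x$ bits, and the counting argument in~\cite[Lemma~3.1]{CMS16} allows for $\BO{tb+t\log t}$.
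We write these constants out, and we also make explicit that at least one stage is always used.

\textbf{Our results.}
Logarithms are in base~2, and $z^+=\max(z,0)$.
Let $\lambda(z,t)$ be the number of times $\log$ must be applied to $z$ to reach a value at most $t$, so that $\lambda(z,1)=\log^* z$.
Put
\begin{align*}
U_\eps(x,F)&=1+\frac{(x-\eps(tb+F))^+}{b^2}+\lambda(\min(b,x),t),\\
L_C(x,F)&=1+\frac{(x-C(tb+F))^+}{b^2}+\lambda(x,t).
\end{align*}
We prove the bounds in Table~\ref{tab:summary}, for constants $\eps,C>0$.

They imply~\eqref{eq:old}.
Indeed, for $t\ge4$, taking the logarithm of a number above $t$ lowers it by at least $\log t$, so $\lambda(b,t)\le 2+\frac{\log\log b}{\log t}$.
They also answer the question in~\cite{CMS16} of whether the additive term can be removed: it can be lowered to $\lambda(x,t)$ and in general no further.
For example, with $\BO{1}$ tile types and $\sqrt{\log n}$ bins, almost all squares take $\Theta(\log^* n)$ stages, where~\eqref{eq:old} gives $\BO{\log\log\log n}$.

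\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Glues} & \textbf{Shape} & \textbf{Upper Bound} & \textbf{Lower Bound} & \textbf{Theorems}\\
\hline
standard & $n\times n$ & $\BO{U_\eps(\log n,t\log t)}$ & $\Omega(L_C(\log n,t\log t))$ & \ref{thm:sq}, \ref{thm:sqlow}\\
standard & scaled $S$ & $\BO{U_\eps(K(S),t\log t)}$ & $\Omega(L_C(K(S),t\log t))$ & \ref{thm:shape}, \ref{thm:shapelow}\\
flexible & $n\times n$ & $\BO{U_\eps(\log n,t^2)}$ & $\Omega(L_C(\log n,t^2))$ & \ref{thm:flex}\\
flexible & scaled $S$ & $\BO{U_\eps(K(S),t^2)}$ & $\Omega(L_C(K(S),t^2))$ & \ref{thm:flex}\\
\hline
\end{tabular}
\caption{Stages needed with $t$ tile types and $b$ bins. The upper bounds hold for all targets and the lower bounds for almost all.}
\label{tab:summary}
\end{table}

\textbf{Comparison with prior work.}
We keep the plan of~\cite{CMS16}: assemble a \emph{pad} that displays $x$ bits, then grow the target from it.
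There the pad is spliced from three subpads, one for each source of information, and this calls for wing gadgets, fattening, decompression pads, and connectors.
Three observations remove all of these.
\begin{itemize}
\item Up to constant factors, a sum equals its largest term. So only one source of information is needed at a time, and nothing is spliced.
\item With as many tile types as bins, numbered glues put the bits in order. Surplus tile types can be eliminated afterwards by a general lemma.
\item The pad can be read by a machine that skips blanks, so its spacing does not matter. The same kind of machine can hold $\Theta(F)$ bits in its transition table.
\end{itemize}
Our pads are squares.
We do not reprove the constant-width pad lemma of~\cite{CMS16}, which the bounds above do not need.
Those authors treat thin targets in~\cite{CMS19}.

Several ingredients are borrowed, though all are proved here.
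The first half of Lemma~\ref{lem:info} is from~\cite{CMS16}.
Storing $b^2$ bits per stage (``crazy mixing'') and simulating a glue by a row of teeth are due to Demaine et al.~\cite{DDF08}.
Our addition is a one-stage form of that simulation which can be applied to its own output.
Zig-zag computation with tiles appears in~\cite{RW00}, and related uses of input and output sides appear in~\cite{SW07,CDD13}.
Chaitin~\cite{Cha66} stored $\Theta(q\log q)$ bits in $q$ states, and the corresponding results for tiles are in~\cite{ACGH01,ACG05}.
Growing a shape block by block is due to Soloveichik and Winfree~\cite{SW07}, and routing the blocks along a Hamiltonian path follows~\cite{Sum09,FS15}.
Recursions of depth $\log^*$ have been used to save tile types in a different model, with one bin and unbounded temperature~\cite{SWW19,Sch26}.

\section{The Staged Assembly Model}

\textbf{Tiles and assemblies.}
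We use the model of~\cite{CMS16}.
A \emph{tile} is a unit square, never rotated, with a \emph{glue} on each side.
Two abutting glues form a bond whose \emph{strength} is a non-negative integer depending on the pair.
The \emph{null} glue never bonds.
Glues are \emph{standard} if only equal glues bond, and \emph{flexible} if any pairs may.
They are standard until Section~\ref{sec:flex}.

An \emph{assembly} is a finite arrangement of tiles on $\Z^2$, up to translation, and its \emph{shape} is the set of occupied cells.
It is \emph{stable} at \emph{temperature} $\tau$ if every split into two parts breaks bonds of total strength at least $\tau$.
Two stable assemblies \emph{combine} if they can be placed without overlap so that their union is stable.
\emph{Scaling} a shape by $m$ replaces each cell by an $m\times m$ block.
For a connected shape $S$, we write $K(S)$ for the length of a shortest program that lists its cells on a fixed universal machine.

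\textbf{Bins.}
A \emph{bin} is a set of stable assemblies, each in unlimited supply.
The assemblies obtainable from these by repeated combination are \emph{producible}.
A producible assembly that combines with no producible assembly is \emph{terminal}.
The bin is \emph{uniquely producing} if every producible assembly is a subassembly of a terminal one.

\textbf{Staged assembly systems.}
A \emph{system} has $s$ stages of at most $b$ bins each.
Each first-stage bin receives a subset of the at most $t$ tile types.
Each later bin receives the terminal assemblies of a chosen set of bins of the preceding stage.
The \emph{output} consists of the terminal assemblies of the last stage.
We require all bins to be uniquely producing.
A bin or system \emph{yields} $Z$ if it is uniquely producing and $Z$ is its only terminal assembly or output, respectively.

The lower bounds hold for any fixed $\tau$.
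The constructions have $\tau=2$, and use \emph{weak} and \emph{strong} glues, of strengths 1 and 2.
None of our tile types combines with itself, so a type needed in a later stage can be stored until then in a bin of its own.

\section{Key Lemmas}

The lower bounds come from one lemma and the upper bounds from another.

\begin{lemma}\label{lem:info}
If a system with $t$ tile types, $b$ bins, and $s$ stages has output of shape $S$, then $K(S)=\BO{F+tb+sb^2}$ and $s\ge\lambda(K(S),t)-\BO{1}$.
Here $F=t\log t$ for standard glues and $F=t^2$ for flexible glues.
Hence $s=\Omega(L_C(K(S),F))$ for some constant $C$.
\end{lemma}

\begin{proof}
Discard the bins that do not feed, directly or indirectly, into the last stage.
Everything producible in a remaining bin is a subassembly of an output assembly.
So these bins have finitely many producible assemblies, and $S$ can be computed from a description of the system.
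There are at most $4t$ glues, and strengths may be capped at $\tau$.
The description therefore takes $\BO{t+F}$ bits for the tiles and strengths, $tb$ bits for the first stage, and $b^2$ bits for each later stage.

For the second claim, let $E_0=t$ and $E_{i+1}=2^{E_i}$.
By induction, stage $i$ has at most $E_i$ different bins.
After deleting duplicates we have $b\le E_s$.
The first claim then gives $K(S)=\BO{E_s^3}\le E_{s+\BO{1}}$.
\end{proof}

\begin{definition}[Pad]
Let $u$ be a word over an alphabet containing $0$, $1$, and the blank~$\blank$.
A \emph{pad displaying $u$} is a stable square assembly of side $|u|+2$ with the following exposed glues.
On the north, from west to east, are a strong \emph{start glue}, weak glues spelling $u$, and a weak end marker~$\#$.
All west glues are a weak glue $g_W$, and all east glues are a weak glue $g_E$.
The south glues bond to nothing the pad is mixed with.
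The pad is a \emph{bit string pad for $y$} if deleting the blanks from $u$ leaves the bit string $y$.
\end{definition}

\begin{lemma}\label{lem:pad}
There are constants $c,\eps>0$ such that, for all $b,t\ge c$ and every $x$-bit string $y$, some system with $t$ tile types, $b$ bins, and $\BO{U_\eps(x,t\log t)}$ stages yields a bit string pad for $y$ whose side is polynomial in $x$.
\end{lemma}

\begin{proof}
We use three lemmas from Section~\ref{sec:pads}.
Put $F=t\log t$, and take $\eps$ small and $c$ large.
At least one of the following cases applies.

\textbf{Case 1: $t\le b$ or $x\ge2\eps(tb+F)$.}
If $t\le b$ then $tb+F\le2b^2$.
So under either hypothesis, $x/b^2=\BO{U_\eps(x,F)}$.
Apply Lemma~\ref{lem:row}(a) with $k=r=\Theta(\min(b,x))$, small enough that it uses at most $b$ bins and $T_0\le b$ tile types.
This takes $\BO{1+x/b^2}$ stages, and $T_0=\BO{\min(b,x)}$.

While the number $T$ of tile types exceeds $t$, apply Lemma~\ref{lem:jigsaw}, which costs one stage and stays within $b$ bins.
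Since $T>c$, one application leaves at most $\sqrt T$ types and scales the pad by at most $\sqrt T$, and two applications leave at most $\log T$ types.
So there are $\BO{1+\lambda(\min(b,x),t)}$ applications.
Together they scale the pad by at most $T_0^{1/2+1/4+\cdots}=\BO{x}$.

\textbf{Case 2: $t>b$ and $x<4\eps tb$.}
Choose $k=\Theta(t)$ and $r=\Theta(b)$ so that Lemma~\ref{lem:row}(b) uses at most $t$ types and $b$ bins.
Then $kr\ge x+2$, and three stages suffice.

\textbf{Case 3: $x<4\eps F$.}
Apply Lemma~\ref{lem:table} with the least power of two $q$ for which $q\log q>x$.
Its $\BO{q}$ tile types number at most $t$, and one stage suffices.
\end{proof}

\section{Bit String Pad Construction}\label{sec:pads}

\subsection{Encoding via bins}

Consider a system that yields a pad with null south glues.
Call the pad's north, west, and east glues and the null glue \emph{inert}, and call all other glues \emph{active}.
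The system is \emph{plain} if each non-null inert glue occurs only on the side of a tile on which the pad shows it (so it never bonds), all active glues are strong, and:
\begin{enumerate}
\item[(P1)] in every producible assembly, an active glue that faces a tile is matched;
\item[(P2)] the active glues have a 2-coloring in which no tile has the same color on opposite sides.
\end{enumerate}

\begin{lemma}\label{lem:row}
Let $k\ge2$ be even, let $r\ge1$, and let $y$ have $x$ bits.
A plain system with $\BO{k+r}$ tile types yields a pad displaying $y$, using
\begin{enumerate}
\item[(a)] $\BO{k+r}$ bins and $\BO{1+\frac{x}{kr}}$ stages, or
\item[(b)] $2r$ bins and three stages, provided $x+2\le kr$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build the north row of the pad.
Its $x+2$ tiles have the required north glues and a strong south glue $\sigma$, and its ends carry $g_W$ and $g_E$.
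The edge between tiles $p$ and $p+1$ gets the strong glue
\[
e_p=\begin{cases}
a_{p\bmod k} & \text{if } k\nmid p,\\
c_{(p/k)\bmod (r+1)} & \text{if } k\mid p.
\end{cases}
\]
Only $\BO{k+r}$ pairs $(e_p,e_{p+1})$ occur, so there are $\BO{k+r}$ tile types.
The $c$-glues cut the row into \emph{segments} of $k$ tiles, the last possibly shorter.

Suppose a bin holds consecutive parts of the row, and the glues at their joints and two outer ends are all different.
Then each part can bond only to its neighbors, so the bin yields their concatenation.
This applies to the tiles of one segment.
It also applies to $r$ consecutive segments, together with the whole part of the row before them.

For (b), build each segment in its own first-stage bin and join them in the second stage.
For (a), store each tile type in its own bin.
In each later stage, let $r$ bins build the next $r$ segments, while one more bin appends the previous $r$ segments to the row built so far.

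In parallel, by the same method and with a second set of $a$- and $c$-glues, build a column of $x+1$ tiles.
It has $\sigma$ on top, null at the bottom, and $g_W$ and $g_E$ along its sides.
In a last stage, mix the row with the column.
One column attaches under each tile of the row, which completes the pad.

Property (P1) is immediate.
For (P2), color $e_p$ by the parity of $p$, which is well defined because $k$ is even.
Do the same down the column, counting $\sigma$ as its edge~$0$.
\end{proof}

\subsection{Trading tile types for a stage}

A glue can be imitated by $\BO{\log T}$ teeth.
The resulting jigsaw pieces are so small that each of their cells can have a tile type of its own.

\begin{lemma}\label{lem:jigsaw}
Suppose a plain system with $T$ tile types, $b$ bins, and $s$ stages yields a bit string pad for $y$.
Then so does a plain system with $\BO{\log^2T}$ tile types, $\max(b,T)$ bins, and $s+1$ stages.
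The side of the pad grows by a factor $m=\BO{\log T}$.
\end{lemma}

\begin{proof}
Give the active glues distinct codes of $\ell=\lceil\log 4T\rceil$ bits, and let $m=2\ell+4$.
Turn each tile type into a \emph{piece}: an $m\times m$ square whose sides are modified as follows.
Positions along a side are numbered $1,\dots,m$ from the south or the west.
\begin{itemize}
\item A side with an active glue of code $z_1\dots z_\ell$ gets teeth.
On a north or east side, for each $p\le\ell$, add a cell at position $2p+1+z_p$ and remove one at position $2p+2-z_p$.
On a south or west side, interchange adding and removing.
Position~1 carries a strong glue $\beta_0$ or $\beta_1$, according to the color of the old glue.
The rest of the side is null.
\item A side with an inert glue stays flat.
The glues $g_W$, $g_E$, and null are repeated along it.
Any other inert glue appears once, with blanks elsewhere: $\#$ at position $m$, and the start glue or a letter at position~1.
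\end{itemize}
Each piece is connected.
Two facing rows of teeth fit exactly if their codes are equal, and overlap otherwise.
Teeth avoid the corners, so teeth entering a square from different sides never meet.

Give each internal edge of a piece a strong glue named after its position in the piece, using the same names for all pieces.
A new tile type is specified by a position and $\BO{1}$ choices per side, so there are $\BO{m^2}$ types.
In a new first stage, put the tiles of each piece in a bin of their own.
By (P2), no two $\beta$-glues can bond there.
The internal glues force all relative positions, so the bin yields its piece.
Then run the old system with pieces in place of tiles.

For a producible assembly $A$ of the old system, let $A^*$ be the corresponding arrangement of pieces.
By (P1), adjacent pieces of $A^*$ meet along flat sides or matching teeth, and so fit exactly.
Hence if $A$ and $B$ combine into $C$, then $A^*$ and $B^*$ combine into $C^*$.
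Conversely, suppose that $A^*$ and $B^*$ combine.
They can bond only through a pair of $\beta$-glues, and this aligns their grids of $m\times m$ squares.
Since they do not overlap, neither do $A$ and $B$, and the codes at that bond are equal.
So $A$ and $B$ combine in the corresponding position.

By induction, the producible and terminal assemblies of each bin correspond exactly to the old ones.
The new system therefore yields the old pad scaled by $m$, with extra blanks in its word.

It remains to check that the new system is plain.
Internal glues that face a tile are matched by construction.
A $\beta$-glue can face only the corner cell of an adjacent piece, and is then matched by the old (P1).
For (P2), color each active glue by the parity of the grid line of the piece on which it lies.
This is consistent, since the $\beta$-glues lie on lines $0$ and $m$, both even.
\end{proof}

\subsection{Sweeping machines}

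Our remaining tile sets are meant to grow from a seed one tile at a time.
A bin also lets growth start without the seed, and lets large assemblies combine.
We first give a condition under which this does no harm.

A tile set is \emph{directed} if each non-null glue has a \emph{heading} $h\in\Z_8$, thought of as pointing $h$ quarter turns clockwise from north, such that:
\begin{itemize}
\item a glue occurs only on the side it points to, as an \emph{output}, or on the opposite side, as an \emph{input};
\item the inputs of each type have total strength exactly 2;
\item on each type, the heading of any output differs from that of any input by at most 1.
\end{itemize}
A type \emph{fits} at a cell if the neighboring tiles match all its inputs.
An assembly is \emph{grown from} $X$ if it arises from $X$ by adding fitting tiles one at a time.

\begin{lemma}\label{lem:grow}
Let $D$ be a directed tile set, and let $P$ be a stable assembly whose exposed glues are outputs or null.
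Let $Z$ be grown from $P$ using every type of $D$.
Suppose that
\begin{enumerate}
\item[$(*)$] whenever a type of $D$ fits at a cell, given the tiles of $Z$, it is the type that was added there.
\end{enumerate}
Then the bin $D\cup\{P\}$ yields $Z$.
\end{lemma}

\begin{proof}
Direct each bond from its output to its input.
Tiles of $D$ never form a directed cycle.
Along a simple one, the heading would change by $+1$ at right turns, $-1$ at left turns, and $0$ elsewhere, for a total of $\pm4\not\equiv0\pmod8$.

We claim that every producible assembly is grown either from $P$ or from a single tile of $D$, its \emph{root}.
Let two such assemblies combine.
Only roots have exposed inputs, so every new bond enters a root.
New bonds cannot enter both roots: every tile of a rooted assembly is reachable from its root, so this would close a directed cycle.
Thus they all enter one root, and as their strength is at least 2, they match all its inputs.
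So the assembly with that root can be added to the other one tile by tile, which proves the claim.

Place $P$, or a root, where it occurs in $Z$.
By $(*)$, everything grown from it lies in $Z$.
So every producible assembly is a subassembly of $Z$, and $Z$ is terminal.
Nothing else is terminal.
A proper subassembly grown from $P$ accepts the earliest tile of $Z$ that it lacks.
A rooted one attaches to the part of $Z$ grown before its root, since its other tiles were added after the root.
\end{proof}

We always verify $(*)$ in the same way.
Each type will be determined by its inputs, and will have exactly one \emph{control} input, which fixes the side of the second input if there is one.
Control glues will not occur inside $P$.
Then $(*)$ can fail only where a control glue of $Z$ is left unused.
Types that do not occur in $Z$ are always omitted from the bin.

A \emph{sweeping machine} has finitely many states, each \emph{eastward} or \emph{westward}, and acts on a word in \emph{passes} of alternating direction, the first eastward.
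In a pass it reads the letters in order.
On reading $a$ in state $q$, it writes $a'$ and enters $q'$, where $(q',a')=\delta(q,a)$.
At the far end it appends one blank and changes from its current state $q$ to $\rho(q)$, which either begins the next pass or is the halting state.

Such a machine simulates a one-tape Turing machine with $\BO{1}$ passes per step.
It marks the position of the head, and moves the mark during a pass in the appropriate direction.
The appended blanks supply the tape.

\begin{lemma}\label{lem:machine}
Suppose a sweeping machine halts on $u$ after $N$ passes, leaving $u'$.
Then a bin containing a pad of side $w$ displaying $u$ and suitable tile types yields a square of side $w+N$.
If $N$ is even, this square is a pad displaying $u'$.
There are $\BO{1}$ tile types per state and one per transition used.
\end{lemma}

\begin{proof}
Each pass adds a row on top and a column on one side.
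An eastward pass uses the types below, where N, E, S, W name the sides of a tile and the control input is listed first.
The glues $[q]$ and $\langle q\rangle$ are strong, the others are weak, and unlisted sides are null.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
type & inputs & outputs\\
\hline
first & S: $[q]$ & N: $\#$,\quad E: $q$,\quad W: $g_W$\\
middle & W: $q$,\quad S: $a$ & N: $a'$,\quad E: $q'$\\
last & W: $q$,\quad S: $\#$ & N: $\blank$,\quad E: $\langle q\rangle$\\
corner & W: $\langle q\rangle$ & N: $[\rho(q)]$,\quad E: $g_E$,\quad S: $\down$\\
side & N: $\down$,\quad W: $g_E$ & E: $g_E$,\quad S: $\down$
\end{tabular}
\end{center}
The pad's start glue is $[q_0]$, where $q_0$ is the initial state.
Glues pointing west, north, east, and south have headings $-1$, $0$, $1$, and $2$.
Westward passes use the mirror images of these types, with $g_W$ and $g_E$ interchanged and a second glue $\down$ of heading $-2$.
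This tile set is directed.
Each machine has its own control glues, except that one machine's halting glue may be the next one's start glue.

An eastward pass crosses the top of the pad, places the corner, and descends the east side.
The result is the mirror image of a pad, one unit larger, that shows the updated word.
A westward pass undoes the reflection.
The only unused control glues are the halting glue, which is no type's input, and the glues $\down$ along the bottom, which point to cells that no other glue points to.
So Lemma~\ref{lem:grow} applies.
\end{proof}

\subsection{Encoding via tile types}

\begin{lemma}\label{lem:table}
Let $q$ be a power of two and let $|y|<q\log q$.
One first-stage bin with $\BO{q}$ tile types yields a bit string pad for $y$ whose side is polynomial in $q$.
\end{lemma}

\begin{proof}
Extend $y$ by $10\cdots0$ to $q\log q$ bits, and cut it into numbers $f(1),\dots,f(q)$ of $\log q$ bits each.
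With $\BO{q}$ states, one pass can look up $f(i)$ by turning
\[
1^i\,\$\,0^q\qquad\text{into}\qquad 1^i\,\$\,1^{f(i)}0^{q-f(i)}.
\]
It counts the ones in its state, jumps from $i$ to $f(i)$ at the separator $\$$, and then counts down while writing ones.

Our machine starts on the empty word and writes $1^q$, using $\BO{q}$ more states.
It then runs a fixed polynomial-time routine that looks up $f(1),\dots,f(q)$, converts them to binary, and erases everything except $y$.
It halts after an even number of passes.
The alphabet has constant size, so Lemma~\ref{lem:machine} uses $\BO{q}$ tile types.

The initial $2\times2$ pad can be grown in the same bin.
Take its southwest tile as the seed $P$ of Lemma~\ref{lem:grow}, and attach the other three by new strong control glues of heading $0$ or $1$.
\end{proof}

\section{Assembly of $n\times n$ Squares}

Every pass lengthens the side of a pad by one, so it is enough to stop a machine at the right time.

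\begin{theorem}\label{thm:sq}
There are constants $c,\eps>0$ such that, for all $b,t\ge c$ and all $n$, some system with $t$ tile types, $b$ bins, and $\BO{U_\eps(\log n,t\log t)}$ stages yields an $n\times n$ square.
\end{theorem}

\begin{proof}
If $n$ is bounded by a constant, give each cell its own tile type.
Otherwise, apply Lemma~\ref{lem:pad} to the binary expansion of $n$, using half the bins and half the tile types.
This halving changes only the constants.
The pad has side $w=(\log n)^{\BO{1}}$.
By Lemma~\ref{lem:machine}, one more stage finishes the square, given a fixed machine that halts after exactly $N=n-w$ passes.
Its $\BO{1}$ tile types are stored in the spare bins until then.

The machine has two tracks.
On one it keeps a binary counter, whose lowest bit is in the first of the original cells.
Each eastward pass increments the counter, so it equals $i$ after pass $2i-1$.
On the other track, the machine marks the $w-2$ original cells in its first pass and then computes $N$.
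It remembers the parity of $N$ and writes $\lceil N/2\rceil$ in binary, aligned with the counter.
This takes $w^{\BO{1}}$ passes, which for large $n$ is less than $N-1$.

From then on, each eastward pass also compares the two numbers.
When they agree, the machine halts at once if $N$ is odd, and after one more pass if $N$ is even.
\end{proof}

All but $\BO{\sqrt M}$ of the squares of side $n\le M$ have complexity at least $\frac12\log n$, because there are few shorter programs.
Lemma~\ref{lem:info} therefore gives the matching bound.

\begin{theorem}\label{thm:sqlow}
There is a constant $C$ such that, for almost all $n$ and all $b,t$, every system with $t$ tile types and $b$ bins whose output is an $n\times n$ square has $\Omega(L_C(\log n,t\log t))$ stages.
\end{theorem}

\section{Assembly of Scaled Shapes}

We grow the shape as a chain of pad-sized blocks.
Each block takes one move from a list and hands on the remainder, reversed.

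\begin{lemma}\label{lem:blocks}
Let $v_0,\dots,v_N$ be a path of distinct grid cells, with $v_1$ north of $v_0$, and let $d_i$ be the compass direction from $v_i$ to $v_{i+1}$.
Let $P$ be a pad of side $m$ whose word, apart from blanks, lists $d_1,\dots,d_{N-1}$ in the order $d_1d_3d_5\cdots d_4d_2$.
Then a bin containing $P$ and $\BO{1}$ tile types yields the path scaled by $m$.
\end{lemma}

\begin{proof}
We describe the $m\times m$ block north of $P$, writing $(i,j)$ for column $i$ and row $j$.
Below it lie the glues $z_1,\dots,z_m$, where $z_1$ is the start glue and $z_m=\#$.
Let $d$ be the first direction among them, if there is one.
Put $z'_1=\#$, and let $z'_2\cdots z'_{m-1}$ be $z_2\cdots z_{m-1}$ with that first direction replaced by a blank.

Row $j$ grows from the diagonal tile $(j,j)$, whose only input is a strong glue on its south side.
For $j=1$ this is the start glue.
For $j>1$ it carries $z_j$ and the first direction among $z_1,\dots,z_{j-1}$, if any.
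The tile computes the first direction among $z_1,\dots,z_j$ and, if $j<m$, the letter $z'_j$.
It sends both east and west as a weak \emph{message}, and sends $z'_j$ north.
Every other tile of the row has two weak inputs, the message and the glue from the south, and passes both on.
The tile $(j+1,j)$ also copies the direction from the message into its north glue and makes that glue strong, which starts the next row.

Each glue inside the block also records which of $i=1$, $i=m$, $i=j$, and $j=m$ hold for the tile $(i,j)$ that outputs it.
So a tile can tell from its inputs which of these hold for itself, and whether $i=j+1$.
Thus $\BO{1}$ types suffice, each determined by its inputs.

For $j<m$, the letter $z'_j$ reaches position $j$ of the north, east, and west sides, where it is shown as a weak glue.
The tiles of row $m$ know $d$.
They put a start glue at position $m$ of side $d$, and null at position $m$ of the other sides.
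Read from this start glue, side $d$ looks like the top of a pad, up to rotation and reflection.
Its directions are $d_2d_4\cdots d_5d_3$.

Take a rotated copy of these types for each heading $\theta\in\Z_8$, in both mirror images, with directions always read as absolute.
In such a copy, the glues pointing forward have heading $\theta$ and those pointing sideways have headings $\theta\pm1$, so the tile set is directed.
Glues inside a block are private to its copy, and a start glue names the copy that it starts.
A letter or $\#$ shown on the outside of a block records only itself and its heading, which is $0$ for those of $P$.

By induction, the $i$th block fills the scaled cell $v_i$ and starts the next block in direction $d_i$.
Block $N$ finds no direction and starts nothing.
The control glues are the strong glues and the messages, and none is left unused.
So Lemma~\ref{lem:grow} applies.
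\end{proof}

\begin{theorem}\label{thm:shape}
There are constants $c,\eps>0$ such that, for all $b,t\ge c$ and every shape $S$, some system with $t$ tile types, $b$ bins, and $\BO{U_\eps(K(S),t\log t)}$ stages yields a scaled version of $S$.
\end{theorem}

\begin{proof}
The shape $S$ scaled by 2 has a Hamiltonian cycle~\cite{Sum09}: put a 4-cycle in each $2\times2$ block, and splice these cycles along the edges of a spanning tree of $S$.
Starting the cycle at a northward step gives a path as in Lemma~\ref{lem:blocks}.

With half the bins and tile types, use Lemma~\ref{lem:pad} to build a pad for a shortest program for $S$.
In the next stage, apply Lemma~\ref{lem:machine} to a fixed machine that runs the program, computes the path, leaves only the word $d_1d_3\cdots d_4d_2$, and halts after an even number of passes.
In the last stage, apply Lemma~\ref{lem:blocks}.
The $\BO{1}$ tile types for these two stages are stored in the spare bins.
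\end{proof}

Call $S$ \emph{primitive} if it is not a scaled version of a smaller shape.
Almost all shapes are primitive.
A primitive shape can be computed from any scaled version of it by dividing out the largest possible scale.
So Lemma~\ref{lem:info} gives the following.

\begin{theorem}\label{thm:shapelow}
There is a constant $C$ such that, for all $b,t$ and every shape $S$, every system with $t$ tile types and $b$ bins whose output has shape $S$ has $\Omega(L_C(K(S),t\log t))$ stages.
If $S$ is primitive, the same holds when the output is any scaled version of $S$.
\end{theorem}

\section{Flexible Glues}\label{sec:flex}

A flexible input glue can accept a whole set of letters, as in~\cite{ACG05}.
This gives a larger lookup table.

\begin{lemma}\label{lem:tableflex}
Let $|y|<q^2$.
With flexible glues, one first-stage bin with $\BO{q}$ tile types yields a bit string pad for $y$ whose side is polynomial in $q$.
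\end{lemma}

\begin{proof}
Write $y10\cdots0$ as a $q\times q$ bit matrix $M$.
Proceed as in Lemma~\ref{lem:table}, but look up $M_{ij}$ from the word $1^i\,\$\,1^j$ in two passes.
An eastward pass counts the first run of ones and overwrites $\$$ with a new letter $\bar\imath$.
The following westward pass counts the second run, and so reaches $\bar\imath$ in a state that records $j$.
It overwrites $\bar\imath$ with $M_{ij}$ and enters a fixed state.

The machine has $\BO{q}$ states and uses $\BO{q}$ transitions, apart from the $q^2$ that read some $\bar\imath$.
For each $j$ and each bit $z$, the tile types for these transitions with $M_{ij}=z$ differ only in their south glue.
Merge them into one type, whose new south glue bonds with strength~1 to exactly those $\bar\imath$ with $M_{ij}=z$.
This leaves $\BO{q}$ types.

A merged type fits exactly where one of its constituents did, so $(*)$ still holds.
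The proof of Lemma~\ref{lem:grow} is unchanged when an input can be matched by several outputs of its own heading and strength.
\end{proof}

\begin{theorem}\label{thm:flex}
With flexible glues, Theorems~\ref{thm:sq}, \ref{thm:sqlow}, \ref{thm:shape}, and~\ref{thm:shapelow} hold with $t^2$ in place of $t\log t$.
\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{lem:pad}, put $F=t^2$.
Cases 1 and 2 are unchanged.
In Case~3, use Lemma~\ref{lem:tableflex} with the least $q$ for which $q^2>x$.
The upper bounds now follow as before, and the lower bounds follow from the flexible case of Lemma~\ref{lem:info}.
\end{proof}

\section{Conclusion}

The bounds of~\cite{CMS16} follow from a row of numbered glues, an iterated jigsaw simulation, and a machine that enlarges a square by one unit per pass.
The resulting upper and lower bounds on the number of stages agree, except for constant factors overall and on the subtracted terms.

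Our pads grow in both dimensions with each jigsaw step.
It would be interesting to know whether an iterated logarithm can also replace the additive term for the constant-width targets of~\cite{CMS19}.

\end{document}
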